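\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\usepackage[colorlinks=true,linkcolor=blue!62!black,citecolor=green!48!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\tr}{\operatorname{Tr}}

\title{Deterministic Spectral Sparsification of Dense Graphs by Greedy Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Vaughn recently proved that spectral sparsifiers can be computed
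deterministically in almost-linear time on dense graphs. We give a short,
elementary proof of their theorem, with better bounds. For a multigraph with
$n$ vertices, $m$ edges, and arbitrary positive weights, and for
$0<\eps\le1/2$, our algorithm finds a $(1\pm\eps)$-spectral sparsifier with
$O(n\eps^{-2}\log^{10}n)$ edges in $O(m+n^2\eps^{-4}\log^{23}n)$ time.

The algorithm has two greedy passes. The first uses breadth-first search to
route half of the edges along short paths in a subgraph that carries little
of the Laplacian energy. The second deletes or doubles each routed edge,
guided by a matrix potential. Together they remove a quarter of the edges in
time nearly quadratic in the number of edges. Applying them to blocks of the
adjacency matrix of sizes $2,4,8,\ldots$ gives the theorem. The proof needs no
expander decomposition, matrix inversion, or fast matrix multiplication. Its
only external ingredient is the Golden--Thompson inequality.
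\end{abstract}

\section{Introduction}

Spectral sparsification asks for a small set of reweighted edges that has
nearly the same Laplacian as a given graph $G$. Formally, we seek a reweighted
subgraph $H$ with few edges such that
\[
    (1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G,
\]
and we call such an $H$ a $(1\pm\eps)$-spectral sparsifier of $G$.

The notion is due to Spielman and Teng~\cite{ST11}. Sampling by effective
resistance gives $O(n\eps^{-2}\log n)$ edges~\cite{SS11}, and Batson,
Spielman, and Srivastava~\cite{BSS12} showed that $O(n\eps^{-2})$ edges are
enough. Randomized algorithms reach the latter size in nearly linear time; see
Lee and Sun~\cite{LS17} and, for a recent construction, Vaughn~\cite{Vau26}.

Deterministic algorithms have been much slower. Those
of~\cite{BSS12,Zou12,LWZ25} take polynomial time well above $n^2$. Chuzhoy et
al.~\cite{CGLNPS20} achieve almost-linear time, but with an approximation
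factor of $n^{o(1)}$. Li and Vaughn~\cite{LV26} obtained error $\eps$ in time
almost linear in the size of a dense graph. Writing
$b=1+\lceil\log_2(w_{\max}/w_{\min})\rceil$ and assuming
$m,\eps^{-1}\le n^{O(1)}$, their main theorem gives
\[
    O\!\left(n(b+\log^2n)\eps^{-2}\log^{22+o(1)}n\right)
    \text{ edges in time }
    m^{1+o(1)}+O\!\left(n^2(b+\log^2n)\eps^{-9/2}\log^{109/2+o(1)}n\right).
\]
Their proof separates the edges into weight classes, computes expander
decompositions, makes each expander nearly regular, and splits it into
matchings. It then selects matchings by a derandomized matrix Chernoff bound,
after normalizing by an approximate inverse square root of the Laplacian. Two
implementations of the selection, one based on fast diagonalization, are
combined in a recursion whose exponent tends to $2$.

\paragraph{Our result.}
For arbitrary positive weights and every $0<\eps\le1/2$, we deterministically
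compute a $(1\pm\eps)$-spectral sparsifier with
\[
    O\!\left(n\eps^{-2}\log^{10}n\right)
    \text{ edges in time }
    O\!\left(m+n^2\eps^{-4}\log^{23}n\right)
\]
(Theorem~\ref{thm:main}). Both bounds are smaller than those above for all
values of the parameters, so the theorem of Li and Vaughn follows. The main
contribution is the proof, which consists of the three steps below. In this
outline we ignore logarithmic factors.

\paragraph{Routing through a light backbone.}
Let $k\approx\eps^{-2}$, and suppose the graph has many more than $nk$ edges.
One pass over the edges, from heaviest to lightest, finds a set $F$ that we
call the backbone. Half of all edges are routed along short paths in $F$, with
about $k$ paths through each backbone edge. An edge joins $F$ only when we can
set aside $k$ short paths between its endpoints for its exclusive use. This
makes the backbone light: $L_F\preceq L_G/k$. The analysis is a count based on
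the sparsity of graphs without short cycles.

\paragraph{Signing the routed edges.}
We view the path of a routed edge $e$ as a sparse vector $a_e$, indexed by
backbone edges. These vectors have norm at most one, and
$\sum_ea_ea_e^\top$ has norm about $k$. A greedy rule finds signs $s_e$ for
which $\sum_es_ea_ea_e^\top$ has norm about $\sqrt k$. Each sign is chosen
using a logarithmic number of sparse matrix--vector products. We delete the
negative edges and double the positive ones. The Laplacian changes by at most
$\sqrt k\,L_F\preceq L_G/\sqrt k$, which is the relative error we want. Thus
the backbone converts an absolute error bound into a relative one. In
\cite{LV26} this conversion is what calls for expanders and the inverse square
root.

\paragraph{Doubling the block size.}
The two passes take time quadratic in the number of edges, so we apply them
only to graphs that are already nearly sparse. Suppose every $s\times s$ block
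of the adjacency matrix holds at most $Ds$ edges, where $D\approx\eps^{-2}$.
A block of twice the side length then exceeds its own allowance by a factor of
at most two, and three rounds of the two passes remove the excess. Doing this
for all blocks costs about $(n/s)^2(Ds)^2=n^2D^2$, whatever the value of $s$.
After $\log_2n$ doublings the whole matrix is one block.

\paragraph{Earlier ideas used here.}
The reduction to pairs of vertex blocks comes from~\cite{LV26}, as does the
plan of evaluating a pessimistic estimator through polynomials in a sparse
matrix. The routing pass combines two variants of the greedy spanner of
Alth\"ofer et al.~\cite{ADDJS93}. One retires congested edges; we follow the
version of Kyng, Meierhans, and Z\"ocklein~\cite{KMZ24}, which simplifies a
construction in~\cite{CKLMP24}. The other is the bundle of disjoint spanners
that Koutis~\cite{Kou14} used for randomized sparsification. Comparing
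Laplacians along paths is standard in support theory~\cite{BH03}. The signing
rule is a variant of the matrix hyperbolic cosine algorithm of
Zouzias~\cite{Zou12} and the estimators of Wigderson and Xiao~\cite{WX08},
with a compensating term familiar from matrix martingale
bounds~\cite{Oli09,Tro11}. Sparsifying by repeated signings appears, for
example, in Reis and Rothvoss~\cite{RR20}. The step that we believe to be new
is to pay for a low-congestion backbone with paths from a spanner bundle, and
then to sign in the coordinates of that backbone.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} fixes notation and recalls two classical
facts. Section~\ref{sec:signing} gives the signing rule.
Section~\ref{sec:thinning} builds the backbone and uses it to remove a quarter
of the edges. Section~\ref{sec:global} applies this to blocks and completes
the proof.

\section{Preliminaries}
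\label{sec:preliminaries}

Graphs are undirected, have positive edge weights $w_e$, and have $n\ge2$
vertices. They are simple except for the input to Theorem~\ref{thm:main}.
Orient each edge $e=uv$ arbitrarily, and for $x\in\R^V$ put $d_e(x):=x_u-x_v$.
The Laplacian $L_F$ of an edge set $F$ is the symmetric matrix with
\[
    x^\top L_Fx=\sum_{e\in F}w_e\,d_e(x)^2 .
\]
In particular, Laplacians add over disjoint edge sets. We use $\preceq$ for
the positive semidefinite order and $\norm{\cdot}$ for the Euclidean and
operator norms. Running times count arithmetic operations, square roots, and
comparisons; numerical precision is discussed at the end of
Section~\ref{sec:global}.

Throughout, $\ell$ is an integer with $\ell\ge2\lceil\log_2n\rceil$. A path or
cycle is \emph{short} if it has at most $\ell$ edges, regardless of their
weights.

\begin{lemma}[Short cycles]
\label{lem:girth}
An $n$-vertex graph with no short cycle has fewer than $2n$ edges.
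\end{lemma}

\begin{proof}
Suppose there are at least $2n$ edges, and repeatedly delete a vertex of
degree at most two. Deleting all vertices in this way would remove at most
$2(n-1)$ edges, so a subgraph of minimum degree at least three remains. Let
$h=\lceil\log_2n\rceil$. From any vertex of this subgraph there are at least
$3\cdot2^{h-1}>n$ non-backtracking walks of length $h$. Two of them end at the
same vertex, and their union contains a cycle with at most $2h\le\ell$ edges.
\end{proof}

We quote one result without proof.

\begin{lemma}[Golden--Thompson inequality~\cite{Gol65,Tho65}]
\label{lem:gt}
For real symmetric matrices $X$ and $Y$ of the same size,
$\tr e^{X+Y}\le\tr(e^Xe^Y)$.
\end{lemma}

\section{Deterministic Matrix Signing}
\label{sec:signing}

This section shows how to balance a sum of sparse rank-one matrices. The bound
is the one that random signs would give. We keep one matrix for each end of
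the spectrum and choose every sign so that the sum of their trace exponentials
barely grows.

\begin{algorithm}[H]
\caption{$\textsc{Sign}(a_1,\ldots,a_t,K,\ell)$}
\label{alg:sign}
\begin{algorithmic}[1]
\Require Vectors and parameters as in Lemma~\ref{lem:signing}
\Ensure Signs $s_1,\ldots,s_t\in\{-1,1\}$
\State $\theta\gets\sqrt{\ell/K}$, and let $T(z):=\sum_{i=0}^{18\ell}z^i/i!$
\For{$j=1,\ldots,t$}
    \State Let $X_{j-1}^{\pm}$ denote
    $\sum_{i<j}(\pm\theta s_i-\theta^2)\,a_ia_i^\top$, without forming it
    \State $\widetilde g_j\gets
    a_j^\top T(X_{j-1}^+)a_j-a_j^\top T(X_{j-1}^-)a_j$
    \State Choose $s_j\in\{-1,1\}$ with $s_j\widetilde g_j\le0$
\EndFor
\State \Return $s_1,\ldots,s_t$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Deterministic signing]
\label{lem:signing}
Let $\ell\ge2$ be an integer, let $t\le m\le2^{\ell-1}$, and let $K\ge4\ell$.
Suppose $a_1,\ldots,a_t\in\R^m$ each have norm at most one and at most $\ell$
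nonzero entries, and $\sum_ia_ia_i^\top\preceq KI$. Then
Algorithm~\ref{alg:sign} runs in $O(m^2\ell^2)$ time, and its signs satisfy
\[
    \norm{\sum_{i=1}^ts_ia_ia_i^\top}\le2\sqrt{K\ell}.
\]
\end{lemma}

\begin{proof}
Write $A_i:=a_ia_i^\top$, and note that $\theta\le1/2$ and
$\theta^2\sum_iA_i\preceq\ell I$. For $0\le j\le t$ define
\[
    X_j^\pm:=\sum_{i\le j}(\pm\theta s_i-\theta^2)A_i,
    \qquad
    \Phi_j:=\tr e^{X_j^+}+\tr e^{X_j^-}.
\]
We prove by induction that $\Phi_j\le2m+j$, starting from $\Phi_0=2m$.

\paragraph{The potential bounds the spectrum.}
Suppose $\Phi_j\le2m+j$. Then $\Phi_j\le3m\le\frac32\cdot2^\ell\le e^\ell$, so
both $X_j^+$ and $X_j^-$ are at most $\ell I$. Their sum is
$-2\theta^2\sum_{i\le j}A_i\succeq-2\ell I$. Hence
\begin{equation}
\label{eq:spectrum}
    -3\ell I\preceq X_j^\pm\preceq\ell I.
\end{equation}

\paragraph{One step.}
For $|z|\le1/2$ we have $e^{z-z^2}\le1+z$. Every eigenvalue $\lambda$ of $A_j$
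lies in $[0,1]$, so for either sign $s$,
\[
    e^{(\theta s-\theta^2)\lambda}
    \le e^{\theta s\lambda-\theta^2\lambda^2}
    \le1+\theta s\lambda .
\]
Thus $e^{(\theta s-\theta^2)A_j}\preceq I+\theta sA_j$. Applying
Lemma~\ref{lem:gt} to both terms of $\Phi_j$ gives
\begin{equation}
\label{eq:step}
    \Phi_j\le\Phi_{j-1}+\theta s_jg_j,
    \qquad
    g_j:=a_j^\top e^{X_{j-1}^+}a_j-a_j^\top e^{X_{j-1}^-}a_j.
\end{equation}
By the induction hypothesis and \eqref{eq:spectrum}, each of the matrices
$X=X_{j-1}^\pm$ has norm at most $3\ell$. Using $i!\ge(i/e)^i$,
\[
    \norm{e^X-T(X)}
    \le\sum_{i>18\ell}\left(\frac{3e\ell}{i}\right)^i
    \le\sum_{i>18\ell}2^{-i}
    \le\frac12 .
\]
Therefore $|g_j-\widetilde g_j|\le1$. Since $s_j\widetilde g_j\le0$,
inequality \eqref{eq:step} gives $\Phi_j\le\Phi_{j-1}+1$, which completes the
induction.

\paragraph{Discrepancy and running time.}
The upper bound in \eqref{eq:spectrum} at $j=t$ says that
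\[
    \pm\theta\sum_is_iA_i\preceq\ell I+\theta^2\sum_iA_i\preceq2\ell I,
\]
and $2\ell/\theta=2\sqrt{K\ell}$. Multiplying a vector by $X_{j-1}^\pm$ takes
$O(m\ell)$ time, because each $A_i$ can be applied in $O(\ell)$ time. Each of
the $t\le m$ scores $\widetilde g_j$ needs $O(\ell)$ such products.
\end{proof}

\section{Sparsifying by a Constant Factor}
\label{sec:thinning}

We now turn a graph with enough edges into an instance of
Lemma~\ref{lem:signing}. We first construct the backbone and the paths, and
then read off the vectors from the paths.

\subsection{Greedy Routing}

Fix an integer $k\ge1$ and put $K:=8k\ell^2$. The algorithm maintains a
backbone $F$, a set $Q$ of routed edges, and $k$ reserve sets
$R_1,\ldots,R_k$. Each $e\in Q$ has a path $P_e$ in $F$. An edge of $F$ is
\emph{open} while it lies on fewer than $K$ of these paths.

\begin{algorithm}[H]
\caption{$\textsc{Route}(G,k,\ell)$}
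\label{alg:route}
\begin{algorithmic}[1]
\Require A graph $G=(V,E,w)$ with at least $24nk\ell$ edges
\Ensure A backbone $F$, a set $Q$ of routed edges, and paths $(P_e)_{e\in Q}$
\State $F,Q,R_1,\ldots,R_k\gets\emptyset$
\For{$e=uv\in E$ in order of nonincreasing weight}
    \If{the open edges of $F$ contain a short $u$--$v$ path}
        \State Let $P_e$ be such a path, and add $e$ to $Q$
    \ElsIf{some $R_i$ contains no short $u$--$v$ path}
        \State Add $e$ to one such $R_i$
    \Else
        \State Remove a short $u$--$v$ path from each $R_i$, and assign these
        $k$ paths to $e$
        \State Add $e$ to $F$
    \EndIf
\EndFor
\State \Return $F$, $Q$, $(P_e)_{e\in Q}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Light backbone]
\label{lem:routing}
Let $G$ have $n$ vertices and $m\ge24nk\ell$ edges. In $O(m^2)$ time,
Algorithm~\ref{alg:route} finds edge sets $F$ and $Q$, and a short path
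$P_e\subseteq F$ between the endpoints of each $e\in Q$, such that:
\begin{enumerate}[label=(\roman*)]
\item every $f\in P_e$ has $w_f\ge w_e$;
\item every $f\in F$ lies on at most $K$ of the paths $P_e$;
\item $|Q|\ge m/2$;
\item $L_F\preceq(\ell/k)L_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every path found while processing $e$ consists of earlier edges, whose weights
are at least $w_e$. This gives (i). Property (ii) holds because routes use
only open edges.

\paragraph{Counting the unrouted edges.}
An edge enters $R_i$, or the open part of $F$, only if that set contains no
short path between its endpoints. Hence none of these $k+1$ sets ever contains
a short cycle. By Lemma~\ref{lem:girth}, each always has fewer than $2n$
edges. The paths $P_e$ have total length at most $m\ell$, so at most $m\ell/K$
edges of $F$ cease to be open. Thus $|F|\le2n+m\ell/K$.

At the end, every edge outside $Q$ lies in a reserve set, in $F$, or on one of
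the $k$ short paths assigned to an edge of $F$. Consequently
\[
    m-|Q|
    \le2nk+(1+k\ell)|F|
    \le2nk+2k\ell\left(2n+\frac{m\ell}{K}\right)
    \le6nk\ell+\frac m4
    \le\frac m2,
\]
which is (iii).

\paragraph{Energy of the backbone.}
Let $P$ be one of the $k$ paths assigned to $f\in F$. It is short, and its
edges have weight at least $w_f$. For every $x\in\R^V$, Cauchy--Schwarz gives
\[
    w_f\,d_f(x)^2
    \le w_f\,\ell\sum_{e\in P}d_e(x)^2
    \le\ell\sum_{e\in P}w_e\,d_e(x)^2.
\]
An edge enters the reserve at most once, so the $k|F|$ assigned paths are
pairwise edge-disjoint. Summing over all of them yields
$kL_F\preceq\ell L_G$, which is (iv).

\paragraph{Running time.}
Sorting takes $O(m\log m)$ time. Each edge then requires at most $k+1$
breadth-first searches and updates, in graphs with $n$ vertices and fewer than
$2n$ edges. This is $O(nk)=O(m)$ time per edge.
\end{proof}

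\subsection{Signing the Routed Edges}

\begin{lemma}[Removing a quarter of the edges]
\label{lem:thinning}
Let $0<\eta\le1/2$ and $k:=\lceil32\ell^7\eta^{-2}\rceil$, and let $G$ have
$n$ vertices and $m\ge24nk\ell$ edges. In $O(m^2\ell^2)$ time, a deterministic
algorithm finds a $(1\pm\eta)$-spectral sparsifier of $G$ with at most $3m/4$
edges.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:routing}. For $e\in Q$, traverse $P_e$ in the direction
of $e$. Let $\sigma_{ef}\in\{-1,1\}$ record whether $f\in P_e$ is traversed
along its own orientation, so that
$d_e(x)=\sum_{f\in P_e}\sigma_{ef}d_f(x)$. Define $a_e\in\R^E$ by
\[
    a_e(f):=\sigma_{ef}\sqrt{\frac{w_e}{\ell w_f}}
    \quad\text{for }f\in P_e,
    \qquad
    a_e(f):=0\quad\text{otherwise}.
\]
This vector has at most $\ell$ nonzero entries, and $\norm{a_e}\le1$ by
property (i). By Cauchy--Schwarz and property (ii), every $z\in\R^E$ satisfies
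\[
    \sum_{e\in Q}\ip{a_e}{z}^2
    \le\sum_{e\in Q}\sum_{f\in P_e}z(f)^2
    \le K\norm z^2.
\]
Also $|Q|\le m\le n^2/2\le2^{\ell-1}$ and $K=8k\ell^2\ge4\ell$. So
Lemma~\ref{lem:signing} applies and gives signs $(s_e)_{e\in Q}$ for which
$S:=\sum_{e\in Q}s_ea_ea_e^\top$ has norm at most $2\sqrt{K\ell}$.

Reversing all signs preserves this norm, so we may assume that at least half
of them are negative. Obtain $H$ from $G$ by multiplying the weight of each
$e\in Q$ by $1+s_e$. By property (iii), this deletes at least $m/4$ edges. The
total time is $O(m^2\ell^2)$.

To bound the error, fix $x\in\R^V$. Define $y\in\R^E$ by
$y(f):=\sqrt{\ell w_f}\,d_f(x)$ for $f\in F$ and $y(f):=0$ otherwise. Then
$\ip{a_e}{y}=\sqrt{w_e}\,d_e(x)$ for every $e\in Q$, and property (iv) gives
\[
    \norm y^2=\ell\,x^\top L_Fx\le\frac{\ell^2}{k}\,x^\top L_Gx.
\]
Therefore
\[
    \left|x^\top(L_H-L_G)x\right|
    =\left|y^\top Sy\right|
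    \le2\sqrt{8k\ell^3}\cdot\frac{\ell^2}{k}\,x^\top L_Gx
    =\sqrt{\frac{32\ell^7}{k}}\,x^\top L_Gx
    \le\eta\,x^\top L_Gx.
    \qedhere
\]
\end{proof}

\section{Global Sparsification}
\label{sec:global}

It remains to apply Lemma~\ref{lem:thinning} without ever giving it a dense
graph. By adding isolated vertices, we may assume that $V=\{1,\ldots,n\}$ with
$n$ a power of two. For a power of two $s\le n$, the \emph{$s$-blocks} are the
$n/s$ consecutive intervals of length $s$ that partition $V$. Given a graph
$H$ on $V$ and $s$-blocks $A$ and $B$, possibly equal, let $H_{AB}$ be the
graph on $A\cup B$ formed by the edges of $H$ with one endpoint in $A$ and the
other in $B$. As $\{A,B\}$ ranges over unordered pairs, these graphs partition
the edges of $H$. Set
\[
    \ell:=2\log_2n,
    \qquad
    \eta:=\frac{\eps}{3\ell},
    \qquad
    k:=\lceil32\ell^7\eta^{-2}\rceil,
    \qquad
    D:=48k\ell=O(\eps^{-2}\ell^{10}).
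\]
The same $\ell$ is used for all the graphs $H_{AB}$.

\begin{algorithm}[H]
\caption{$\textsc{Sparsify}(G,\eps)$}
\label{alg:sparsify}
\begin{algorithmic}[1]
\Require A multigraph $G$ with positive weights, and $0<\eps\le1/2$
\Ensure A $(1\pm\eps)$-spectral sparsifier of $G$ with at most $Dn$ edges
\State Let $H$ be $G$ with loops removed and parallel edges merged, stored as
an $n\times n$ array
\For{$s=2,4,8,\ldots,n$}
    \ForAll{unordered pairs $\{A,B\}$ of $s$-blocks, including $A=B$}
        \While{$H_{AB}$ has more than $Ds$ edges}
            \State Replace $H_{AB}$ by its $(1\pm\eta)$-spectral sparsifier
            from Lemma~\ref{lem:thinning}
        \EndWhile
    \EndFor
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Deterministic sparsification]
\label{thm:main}
Let $G$ be a multigraph with $n$ vertices, $m$ edges, and arbitrary positive
weights, and let $0<\eps\le1/2$. Algorithm~\ref{alg:sparsify}
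deterministically computes a $(1\pm\eps)$-spectral sparsifier of $G$ with
\[
    O\!\left(n\eps^{-2}\log^{10}n\right)
\]
edges in time
\[
    O\!\left(m+n^2\eps^{-4}\log^{23}n\right).
\]
\end{theorem}

\begin{proof}
The first line takes $O(m+n^2)$ time and does not change the Laplacian, since
a merged edge receives the sum of the weights. Call the iteration with block
size $s$ \emph{phase $s$}. There are $\ell/2$ phases.

\paragraph{Number of edges.}
Every use of Lemma~\ref{lem:thinning} is valid, because $H_{AB}$ has at most
$2s$ vertices and more than $Ds=24(2s)k\ell$ edges. After phase $s$, every
pair of $s$-blocks holds at most $Ds$ edges. The same is true for $s=1$ before
the first phase, as $H$ is simple. Taking $s=n$ bounds the output size by
$Dn$.

A pair of $s$-blocks splits into at most four pairs of $(s/2)$-blocks, so it
enters phase $s$ with at most $4\cdot Ds/2=2Ds$ edges. Since $(3/4)^3<1/2$,
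the while loop runs at most three times on each pair.

\paragraph{Approximation.}
In one phase, the quadratic form of each $H_{AB}$ changes by a factor between
$(1-\eta)^3$ and $(1+\eta)^3$. These graphs partition the edges, so the same
holds for $H$. Over all phases the factor lies between
\[
    (1-\eta)^{3\ell/2}\ge1-\frac\eps2
    \qquad\text{and}\qquad
    (1+\eta)^{3\ell/2}\le e^{\eps/2}\le1+\eps.
\]

\paragraph{Running time.}
Phase $s$ handles at most $(n/s)^2$ pairs. Each takes $O(s^2)$ time to read
and write, and $O((Ds)^2\ell^2)$ time for the at most three uses of
Lemma~\ref{lem:thinning}. A phase therefore costs $O(n^2D^2\ell^2)$, and all
phases together cost $O(n^2D^2\ell^3)=O(n^2\eps^{-4}\ell^{23})$.
\end{proof}

\paragraph{Numerical precision.}
The algorithm does not depend on exact real arithmetic. Apart from forming the
vectors $a_e$, whose entries lie in $[-1,1]$, it only adds, compares, and
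doubles weights. Because $\theta\le1/2$, the induction in
Lemma~\ref{lem:signing} tolerates an additive error of $2$ in each score, and
truncating the series uses at most $1$ of this. The Taylor terms are generated
by $z_0=a_j$ and $z_i=Xz_{i-1}/i$, with $\norm X\le3\ell$. They have norm at
most $e^{3\ell}=n^{O(1)}$, and an error of norm $\delta$ in one step changes
their sum by at most $e^{3\ell}\delta$. Fixed-point numbers with $O(\log n)$
bits therefore suffice for the vectors and the scores.

\end{document}
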